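\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\x}{\underline x}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dM}{\overline\partial_M}
\newcommand{\dir}{\underline\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cl}{\operatorname{Cl}}

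\begin{document}

\title{The Fueter--Sce theorem beyond axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the maps that can replace the norm of the imaginary part in the Fueter--Sce theorem, on any hypercomplex subspace of a real alternative *-algebra. They are the normal coordinates of the submanifolds with flat normal bundle whose non-zero principal normals have even multiplicity. Spheres and products of spheres give the known theorems, while Dupin hypersurfaces and eigenvalues of Hermitian matrices give new ones. We also prove a Fueter--Sce theorem for the Dunkl monogenic functions of an arbitrary finite reflection group, find the pairs of multiplicities for which it holds, and invert it on convex domains when one multiplicity is zero.
\end{abstract}

\maketitle

\section{Introduction}

The Fueter--Sce theorem produces solutions of higher dimensional Cauchy--Riemann systems from holomorphic functions. Let $x=x_0+\x$ be a paravector of the real Clifford algebra $\R_n$ and let $F_\emptyset+\imath F_1$ be holomorphic. For odd $n$, the power $\Delta^{(n-1)/2}$ of the Laplacian maps
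\begin{equation}\label{eq:classical}
f(x)=F_\emptyset(x_0,\|\x\|)+\frac{\x}{\|\x\|}\,F_1(x_0,\|\x\|)
\end{equation}
to a monogenic function. This was proved by Fueter \cite{Fueter} for quaternions and by Sce \cite{Sce} in general. The functions \eqref{eq:classical} are now called slice-regular \cite{GS,GP}, and the theorem is the main bridge between slice analysis and Clifford analysis. See \cite{Qian} for fractional powers of $\Delta$, \cite{Sommen} for a variant with a polynomial factor, and \cite{CSS,HSX2} for inverse theorems.

More recently, $\|\x\|$ has been replaced by the norms of several blocks of variables. Fueter--Sce theorems are known for biaxial functions \cite{Eelbode}, for partial-slice monogenic functions \cite{XS,HSX1} and for $T$-regular functions \cite{GhSt}. Extending \cite{BDL}, Binosi and Perotti \cite{BP} embedded these function theories in the theory of Dunkl monogenic functions for the group $\mathbb Z_2^n$, with one space of Dunkl-regular functions for each partition $\PP$ of $\{1,\dots,n\}$. Perotti \cite{Trees} then proved a Fueter theorem for every partition into blocks of odd size. Up to equivalence, this gives one theorem on the quaternions and four on the octonions. All these results are tied to the symmetry of a sphere or of a product of spheres. They leave open which other Fueter--Sce theorems exist.

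Our main result answers this question for integer powers of the Laplacian. We replace $\|\x\|$ by an arbitrary smooth map $\beta=(\beta_1,\dots,\beta_\ell)$ of $\x$, the unit $\x/\|\x\|$ by the gradients of the $\beta_i$, and holomorphic functions by monogenic functions of $\ell+1$ variables. Theorem \ref{teo:main} states that $\Delta^N$ maps all the resulting functions to monogenic functions if and only if the gradients are orthonormal and, at each point,
\[
\det\big(I+\xi_1\operatorname{Hess}\beta_1+\dots+\xi_\ell\operatorname{Hess}\beta_\ell\big)
\]
is the square of a polynomial in $\xi$ of degree at most $N$. Geometrically, $\beta$ is a system of normal coordinates for a submanifold with flat normal bundle whose non-zero principal normals have even multiplicity (Corollary \ref{cor:geometric}). In particular, $\|\x\|$ can be replaced by the distance from any hypersurface whose non-zero principal curvatures have even multiplicity, and by nothing else when $\ell=1$, up to an additive constant. No symmetry is required. It follows that Fueter's theorem is the only non-trivial one on the quaternions, whereas the octonions carry a continuum of them. Eigenvalues of complex or quaternionic Hermitian matrices give further examples.

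Without symmetry there is no reduction to an equation in $\ell+1$ variables. We integrate the heat kernel over the level sets of $\beta$ instead, and prove that its short-time expansion terminates. The coefficients are rational functions of the level. Their possible poles cancel because the level sets are foliated by round spheres of even dimension.

Even multiplicities are known to govern Huygens' principle for Coxeter groups \cite{BV} and for symmetric spaces \cite{CV}. Dupin cyclides appear as fronts of progressive waves in \cite{Friedlander}, and finite stationary phase expansions on hypersurfaces are studied, with a different amplitude, in \cite{Agranovsky}. Ghandour and Ou \cite{GO} characterised by differential equations the maps that pull harmonic functions back to biharmonic functions. Their work concerns the case $N=1$ of the scalar condition (ii) in Theorem \ref{teo:main}.

Our second result concerns the Dunkl side of the theory. Let $k,k'$ be real multiplicities for any finite reflection group. Theorem \ref{teo:dunkl} states that a power of the Dunkl Laplacian $\Delta_{k'}$ maps $k$-monogenic functions to $k'$-monogenic functions if and only if $k'-k$ takes non-negative integer values. Unlike the earlier Fueter theorems in Dunkl theory \cite{FCK,BDL,Trees}, it makes no assumption on the form of the functions. Theorem \ref{teo:inverse} is the corresponding inverse theorem. The proof is based on shift operators. For invariant scalar functions and $k=0$, the operator identity we need is Berest's formula \cite{Berest,CFV}. Shift operators acting on non-invariant functions were announced in the trigonometric setting by Opdam and Toledano Laredo \cite{OTL}. We give a direct construction of the rational ones.

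The paper is organised as follows. Section \ref{sec:pre} fixes the notation, defines the slice functions associated with a map and recalls Laplace's method. Section \ref{sec:main} is devoted to Theorem \ref{teo:main}. Subsection \ref{sub:orthonormal} describes the geometry of the maps involved and Subsection \ref{sub:necessity} proves that the condition is necessary. Subsections \ref{sub:spheres}--\ref{sub:sufficiency} prove that it is sufficient, and Subsection \ref{sub:examples} gives examples. Section \ref{sec:dunkl} contains the direct and inverse theorems for Dunkl monogenic functions, and ends with the relation between the two settings.

\section{Preliminaries}\label{sec:pre}

\subsection{Hypercomplex subspaces}

Let $\Aa$ be a finite-dimensional real alternative *-algebra with unity and let $M$ be a hypercomplex subspace of $\Aa$, as in \cite{CR,BP}. Examples are $\hh$, $\oo$ and the paravectors of $\R_n$. The space $M$ has a basis $(1,v_1,\dots,v_n)$, orthonormal for a scalar product $\la\ ,\,\ra$, such that
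\[
v_i(v_ja)+v_j(v_ia)=-2\delta_{ij}\,a\quad\text{for every }a\in\Aa.
\]
Thus $\Aa$ is a left module over the Clifford algebra $\Cl(V)\simeq\R_n$ of $V=\operatorname{span}(v_1,\dots,v_n)$. This module structure is all that we shall use. We write $x=x_0+\x\in M$ with $\x=\sum_ix_iv_i$, and set
\[
\dir=\sum_{i=1}^nv_i\partial_{x_i},\quad \dM=\partial_{x_0}+\dir,\quad \partial_M=\partial_{x_0}-\dir,\quad \Delta_M=\dM\partial_M=\partial_{x_0}^2+\Delta_V.
\]
Functions in the kernel of $\dM$ are called \emph{monogenic}. They are harmonic, hence smooth. The derivative along a vector $Y$ is denoted by $\partial_Y$, and $\N$ contains $0$.

\subsection{Slice functions associated with a map}

Let $\ell\ge1$, let $e_1,\dots,e_\ell$ be the generators of $\R_\ell$ and let $e_K$, $K\subseteq\{1,\dots,\ell\}$, be its standard basis. A \emph{stem function} is a smooth function $F=\sum_Ke_K\otimes F_K$ from an open subset of $\R\times\R^\ell$, with coordinates $(x_0,y)$, to $\R_\ell\otimes\Aa$. It is \emph{monogenic} if $(\partial_{x_0}+\dir_y)F=0$, where $\dir_y=\sum_ie_i\partial_{y_i}$. For $\ell=1$ this means that $F$ is holomorphic.

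Let $U\subseteq V$ be open and let $\beta:U\to\R^\ell$ be smooth. For $\xi\in\R^\ell$ and $K=\{k_1<\dots<k_r\}$ we set
\[
J_i=\nabla\beta_i,\quad J\xi=\sum_i\xi_iJ_i,\quad H_\xi=\operatorname{Hess}\la\xi,\beta\ra,\quad J_K=J_{k_1}\cdots J_{k_r}\in\Cl(V).
\]
We write $J(\omega)=\sum_K\omega_KJ_K$ for $\omega=\sum_K\omega_Ke_K\in\R_\ell$. If the $J_i$ are orthonormal, then $\omega\mapsto J(\omega)$ is a homomorphism of algebras.

\begin{definition}
The \emph{$\beta$-slice function} induced by a stem function $F$ is
\[
\I_\beta(F)(x_0+\x)=\sum_KJ_K(\x)\,F_K(x_0,\beta(\x)).
\]
It is defined wherever $\x\in U$ and $(x_0,\beta(\x))$ lies in the domain of $F$.
\end{definition}

For $\beta=\|\x\|$ we recover \eqref{eq:classical}. Let $\PP=\{A_1,\dots,A_\ell\}$ be a partition of $\{1,\dots,n\}$ and put $\x_{A}=\sum_{i\in A}x_iv_i$. For $\beta_j=\|\x_{A_j}\|$ we recover the $\PP$-slice functions of \cite{BP}, away from the subspaces $\x_{A_j}=0$. Monogenic stem functions then induce the $\PP$-Dunkl-regular functions.

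\subsection{Iterated commutators and Laplace's method}\label{sub:laplace}

Let $B$ be a linear map between two spaces carrying operators $\Delta$ and $\Delta'$. As formal power series in $t$,
\begin{equation}\label{eq:comm}
e^{t\Delta'/2}Be^{-t\Delta/2}=\sum_{j\ge0}\frac{t^j}{2^jj!}\,B_j,\qquad B_0=B,\quad B_{j+1}=\Delta'B_j-B_j\Delta.
\end{equation}
We apply this to operators that do not involve $x_0$. The $B_j$ do not change if $\partial_{x_0}^2$ is added to both $\Delta$ and $\Delta'$. Therefore
\begin{equation}\label{eq:onharmonic}
(\partial_{x_0}^2+\Delta')^jBu=B_ju\quad\text{whenever}\quad(\partial_{x_0}^2+\Delta)u=0.
\end{equation}
If $\Delta$ lowers the degree of polynomials, then every polynomial $P$ independent of $x_0$ is the restriction to $x_0=0$ of such a solution, namely
\begin{equation}\label{eq:CK}
u=\sum_{i\ge0}\frac{(-1)^i}{(2i)!}\,x_0^{2i}\,\Delta^iP.
\end{equation}

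We use Laplace's method in the following form \cite[Theorem 7.7.5]{H1}. Let $\phi$ and $a$ be smooth on $\R^d$, with $a$ compactly supported. Suppose that, in a neighbourhood of the support of $a$, the function $\phi$ attains its minimum only at $p$, where its Hessian $G$ is positive definite. Then, as $t\to0^+$,
\begin{gather}
(2\pi t)^{-d/2}\int e^{-\phi/t}a\ \sim\ e^{-\phi(p)/t}(\det G)^{-1/2}\sum_{j\ge0}t^jL_j(a),\label{eq:laplace}\\
L_j(a)=\sum_{\nu-\mu=j,\ 2\nu\ge3\mu}\frac{(-1)^\mu}{2^\nu\mu!\,\nu!}\,\la G^{-1}\partial,\partial\ra^\nu(\phi_3^\mu\,a)(p),\label{eq:Lj}
\end{gather}
where $\phi_3$ is $\phi$ minus its second order Taylor polynomial at $p$. The expansion is locally uniform in smooth parameters and can be differentiated with respect to them. For $\phi(q)=\frac12\|q-p\|^2$ its right-hand side is the formal series $(e^{t\Delta/2}a)(p)$.

\section{Maps with the Fueter--Sce property}\label{sec:main}

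\begin{theorem}\label{teo:main}
Let $U\subseteq V$ be open, let $\beta:U\to\R^\ell$ be smooth and let $N\in\N$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Delta_M^N\,\I_\beta(F)$ is monogenic for every monogenic stem function $F$;
\item[(ii)] $\Delta_M^{N+1}\big(u(x_0,\beta)\big)=0$ for every real harmonic polynomial $u$ on $\R^{\ell+1}$;
\item[(iii)] at every point of $U$, the vectors $J_1,\dots,J_\ell$ are orthonormal and $\xi\mapsto\det(I+H_\xi)$ is the square of a real polynomial of degree at most $N$.
\end{itemize}
\end{theorem}

When these conditions hold we say that $\beta$ has the \emph{Fueter--Sce property of order $N$}. We first explain the geometric meaning of (iii).

\subsection{Maps with orthonormal gradients}\label{sub:orthonormal}

The next lemma is a special case of O'Neill's curvature formula \cite{ONeill}.

\begin{lemma}\label{lem:flat}
If $J_1,\dots,J_\ell$ are orthonormal on $U$, then $H_\xi J\xi'=0$ and $H_\xi H_{\xi'}=H_{\xi'}H_\xi$ for all $\xi,\xi'\in\R^\ell$.
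\end{lemma}

\begin{proof}
Differentiating the constant $\la J\xi,J\xi'\ra$ gives $H_\xi J\xi'=-H_{\xi'}J\xi$. In particular $H_\xi J\xi=0$, and one more differentiation gives $\partial_{J\xi}H_\xi=-H_\xi^2$. Put $Z=H_\xi J\xi'$, so that $\partial_{J\xi}(J\xi')=-Z$. The function $\la H_\xi J\xi',J\xi'\ra=-\la J\xi,H_{\xi'}J\xi'\ra$ vanishes identically, and its derivative along $J\xi$ is $-3\|Z\|^2$. Hence $Z=0$. Differentiating this identity, we find that $H_\xi H_{\xi'}=-\partial_{J\xi'}H_\xi$ is symmetric. So $H_\xi$ and $H_{\xi'}$ commute.
\end{proof}

Assume that the $J_i$ are orthonormal and fix $p_0\in U$. After subtracting a constant, $\beta(p_0)=0$. Let $X$ be a small piece of the level set through $p_0$. It has dimension $d=n-\ell$. By Lemma \ref{lem:flat}, $J$ is constant along the integral curves of each field $J\xi$, so these curves are straight lines. Hence the map
\[
\Phi:X\times\R^\ell\to V,\qquad\Phi(p,y)=p+J(p)y,
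\]
is a diffeomorphism near $(p_0,0)$, where it satisfies $\beta(\Phi(p,y))=y$ and $J(\Phi(p,y))=J(p)$. The $J_i$ form a parallel orthonormal frame of the normal bundle of $X$, and $-H_\xi$ restricts to the shape operator in the direction $J\xi$. Conversely, every submanifold with flat normal bundle has such a frame locally. The component $y$ of $\Phi^{-1}$ is then a map $\beta$ with $\nabla\beta_i=J_i$. We call it a system of \emph{normal coordinates} of $X$.

The commuting operators $H_\xi$ give an orthogonal decomposition
\[
T_pX=E_0\oplus E_1\oplus\dots\oplus E_g,\qquad H_\xi=\la\eta_i,\xi\ra\ \text{ on }E_i,
\]
where $\eta_0=0$, the space $E_0$ may be trivial, and $\eta_1,\dots,\eta_g\in\R^\ell$ are distinct and non-zero. The vectors $-J\eta_i$ are the \emph{principal normals} of $X$, with \emph{multiplicities} $m_i=\dim E_i$. The differential of $\Phi(\cdot,y)$ is $I+H_y(p)$, so the Jacobian of $\Phi$ is
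\begin{equation}\label{eq:Theta}
\Theta(p,y)=\det(I+H_y(p))=\prod_{i=1}^g\big(1+\la\eta_i(p),y\ra\big)^{m_i}.
\end{equation}
At the point $\Phi(p,y)$ we have $\det(I+H_\xi)=\Theta(p,y+\xi)/\Theta(p,y)$. Theorem \ref{teo:main} therefore takes the following form.

\begin{corollary}\label{cor:geometric}
A smooth map has the Fueter--Sce property of order $N$ if and only if, locally and up to an additive constant, it is a system of normal coordinates of a submanifold of $V$ with flat normal bundle whose non-zero principal normals have, at each point, even multiplicities with sum at most $2N$.

For $\ell=1$ these maps are the signed distances from hypersurfaces whose non-zero principal curvatures have even multiplicities with sum at most $2N$.
\end{corollary}

\subsection{Necessity}\label{sub:necessity}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)} in Theorem \ref{teo:main}]
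If $u$ is a real harmonic polynomial, then $F=(\partial_{x_0}-\dir_y)u$ is monogenic. By the chain rule, $\I_\beta(F)=\partial_M(u(x_0,\beta))$. Thus (i) implies (ii).

Assume (ii). Define $B_j$ by \eqref{eq:comm}, with $BP=P\circ\beta$, $\Delta=\Delta_y$ and $\Delta'=\Delta_V$. By \eqref{eq:onharmonic} and \eqref{eq:CK}, $B_{N+1}$ annihilates all polynomials. Since $B_{N+1}P$ is a finite linear combination of the functions $(\partial^\gamma P)\circ\beta$, with coefficients independent of $P$, it follows that $B_{N+1}=0$. Applying $B_{N+1}$ to $e^{\la\lambda,y\ra}$ gives $(\Delta_V-\|\lambda\|^2)^{N+1}e^{\la\lambda,\beta\ra}=0$, that is,
\begin{equation}\label{eq:symbol}
\Big(\Delta_V+2\partial_{J\lambda}+\operatorname{div}(J\lambda)+\|J\lambda\|^2-\|\lambda\|^2\Big)^{N+1}1=0\quad\text{for all }\lambda\in\R^\ell.
\end{equation}
The part of degree $2N+2$ in $\lambda$ is $(\|J\lambda\|^2-\|\lambda\|^2)^{N+1}$. Hence the $J_i$ are orthonormal.

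In the coordinates $(p,y)$ around any point $p_0$, the operator $\partial_{J\lambda}$ is the derivative $\partial_\lambda$ in the variable $y$, and $\operatorname{div}(J\lambda)=\partial_\lambda\log\Theta$. So $2\partial_{J\lambda}+\operatorname{div}(J\lambda)=2\Theta^{-1/2}\circ\partial_\lambda\circ\Theta^{1/2}$. The part of degree $N+1$ in \eqref{eq:symbol} now gives $\partial_\lambda^{N+1}\Theta^{1/2}=0$ for every $\lambda$. Thus $\Theta(p_0,\cdot)^{1/2}$ agrees near $0$ with a polynomial of degree at most $N$, which is (iii).
\end{proof}

\begin{remark}
Replacing the gradients in the definition of $\I_\beta$ by other smooth vector fields $J_i$ produces no further maps $\beta$. Indeed, with $F$ as above, the real part of $\I_\beta(F)$ is $(\partial_{x_0}u)(x_0,\beta)$, and every harmonic polynomial has the form $\partial_{x_0}u$ with $u$ harmonic. So (i) still implies (ii).
\end{remark}

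\subsection{Curvature spheres}\label{sub:spheres}

From now until the end of Subsection \ref{sub:sufficiency} we assume (iii). The number of distinct joint eigenvalues of the $H_\xi$ on $V$ is lower semicontinuous, hence locally constant on an open dense subset of $U$. By continuity, it is enough to prove (i) near a point $p_0$ of this subset. Note that $0$ is always a joint eigenvalue on $V$. After shrinking $X$, the $m_i$ are therefore constant and the $\eta_i$ and $E_i$ are smooth. The property of order $N$ implies those of higher order, so we may assume that $m_1+\dots+m_g=2N$. Then
\[
\Theta=\Pi^2,\qquad\Pi(p,y)=\prod_{i=1}^g\big(1+\la\eta_i(p),y\ra\big)^{m_i/2},\qquad\deg_y\Pi=N.
\]

The next lemma expresses in coordinates the classical fact that $X$ is a Dupin submanifold \cite{Reckziegel,CecilRyan}. All the functions of $b$ in its statement are smooth.

\begin{lemma}\label{lem:leaves}
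After shrinking $X$, the following hold.
\begin{itemize}
\item[(a)] Let $i\ge1$ and $m=m_i$. There are coordinates $(b,\theta)\in\R^{d-m}\times S^m$ on $X$ such that $E_i$ is tangent to the sets $b=\mathrm{const}$, $\eta_i$ depends only on $b$, and
\[
\Phi=c(b,y)+R(b,y)\,Q(b)\theta,\qquad R(b,y)=\rho(b)\big(1+\la\eta_i(b),y\ra\big).
\]
Here $\rho>0$, $c$ is affine in $y$, and $Q(b):\R^{m+1}\to V$ is a linear isometric embedding.
\item[(b)] There are coordinates $(b,w)\in\R^{2N}\times\R^{d-2N}$ on $X$ such that $E_0$ is tangent to the sets $b=\mathrm{const}$, $J$ depends only on $b$, and
\[
\Phi=c(b)+Q(b)w+J(b)y.
\]
Here $Q(b):\R^{d-2N}\to V$ is a linear isometric embedding with image $E_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i\ge0$ and write $E=E_i$, $\eta=\eta_i$. Let $Y,Z$ be sections of $E$ and let $Y'$ be tangent to $X$. Let $C_\xi$ be the third differential of $\la\xi,\beta\ra$, a symmetric trilinear form. Differentiating $H_\xi Y=\la\eta,\xi\ra Y$ along $Y'$ and along $Z$, we get
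\begin{align*}
C_\xi(Y',Y,Z)&=\la\partial_{Y'}\eta,\xi\ra\la Y,Z\ra,\\
C_\xi(Z,Y,Y')&=\la\eta-\eta_j,\xi\ra\la\partial_ZY,Y'\ra\qquad\text{if }Y'\in E_j,\ j\ne i.
\end{align*}
If $i\ge1$, then $\dim E\ge2$. Given $Y'\in E$, choose a unit vector $Y\in E$ orthogonal to it. The first formula and the symmetry of $C_\xi$ give $\la\partial_{Y'}\eta,\xi\ra=C_\xi(Y,Y',Y)=0$. So $\eta$ is constant along $E$.

The two formulas together give $\la\partial_ZY,Y'\ra(\eta-\eta_j)=\la Y,Z\ra\,\partial_{Y'}\eta$ for $Y'\in E_j$, $j\ne i$. Moreover $\la\partial_ZY,J\xi\ra=-\la\eta,\xi\ra\la Y,Z\ra$. Hence the component of $\partial_ZY$ orthogonal to $E$ is $\la Y,Z\ra\mathbf h$, for a smooth field $\mathbf h$ that vanishes if $i=0$ and is nowhere zero if $i\ge1$. Thus $E$ is integrable, with leaves totally umbilical in $V$. For $i=0$ the leaves are open subsets of affine subspaces. For $i\ge1$ they are open subsets of round spheres, with centre $p+\mathbf h/\|\mathbf h\|^2$ and radius $\rho=1/\|\mathbf h\|$, in affine subspaces parallel to $E\oplus\R\mathbf h$. These data depend smoothly on the leaf $b$.

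Finally, the differential of $\Phi(\cdot,y)$ is multiplication by $1+\la\eta,y\ra$ on $E$. So $\Phi(p,y)-(1+\la\eta,y\ra)p$ is constant along each leaf. Both formulas for $\Phi$ follow.
\end{proof}

\subsection{Termination of the heat expansion}\label{sub:heat}

Fix $p\in X$. The hyperplanes $1+\la\eta_i(p),y\ra=0$, $i=1,\dots,g$, are pairwise distinct. We call them \emph{walls}, and we call \emph{chambers} the components of their complement in $\R^\ell$. For $s,y\in\R^\ell$ put
\[
x=\Phi(p,s)\in V,\qquad\phi(q)=\tfrac12\|x-\Phi(q,y)\|^2\quad(q\in X).
\]
Here and in the next subsection $x$ denotes a point of $V$. We have $d\phi(Z)=-\la x-\Phi(q,y),(I+H_y)Z\ra$, and $x-\Phi(p,y)=J(s-y)$ is normal to $X$ at $p$. So $p$ is a critical point, with $\phi(p)=\frac12\|s-y\|^2$. Since $\la J\xi,\partial_YZ\ra=-\la H_\xi Y,Z\ra$ for tangent fields $Y,Z$, the Hessian at $p$ is
\begin{equation}\label{eq:hessian}
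(I+H_y)^2+H_{s-y}(I+H_y)=(I+H_s)(I+H_y).
\end{equation}
If $s$ and $y$ lie in the same chamber, it is positive definite and the square root of its determinant is $\Pi(p,s)\Pi(p,y)$.

Let $\Psi:X\to\Cl(V)$ be smooth, let $dq$ be the Riemannian measure of $X$, and let $\chi$ be a cutoff function with small support, equal to $1$ near $p$. For $s,y$ in the same chamber we define $\Gamma_j[\Psi]$ by
\begin{equation}\label{eq:Gamma}
(2\pi t)^{-d/2}\int_X\chi(q)\,e^{-\phi(q)/t}\,\Theta(q,y)\,\Psi(q)\,dq\ \sim\ e^{-\|s-y\|^2/2t}\sum_{j\ge0}t^j\,\Gamma_j[\Psi].
\end{equation}
The derivatives of $\phi$ and $\Theta$ at $p$ are polynomials in $(s,y)$. By \eqref{eq:laplace}--\eqref{eq:Lj}, $\Gamma_j[\Psi]$ is given in all the chambers by one rational function of $(s,y)$. Its denominator is a product of factors $1+\la\eta_i,s\ra$ and $1+\la\eta_i,y\ra$. The degree in $y$ of a rational function is the degree of its numerator minus that of its denominator.

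\begin{lemma}\label{lem:degree}
If $\Psi$ is affine on each leaf of $E_0$, then $\Gamma_j[\Psi]$ has degree at most $N-j$ in $y$.
\end{lemma}

\begin{proof}
Use the coordinates of Lemma \ref{lem:leaves}(b). Then $\Theta\,dq=\pm\det(\partial_b\Phi,Q,J)\,db\,dw$. Only the $2N$ columns $\partial_b\Phi$ depend on $(w,y)$, and they are affine. So the amplitude in \eqref{eq:Gamma} is a polynomial in $(w,y)$, of degree at most $2N$ in $y$ and of total degree at most $2N+1$. Since $Q^\top J=0$,
\[
\phi=\tfrac12\|w-Q^\top(x-c)\|^2+\phi_1(b),\qquad\phi_1=\tfrac12\|(I-QQ^\top)(x-c)-Jy\|^2.
\]
Up to an exponentially smaller error we can integrate over all $w\in\R^{d-2N}$. This Gaussian integral equals $(2\pi t)^{(d-2N)/2}e^{-\phi_1/t}\sum_it^ia_i(b,y)$, where $a_i$ is a constant multiple of $\Delta_w^i$ applied to the amplitude, evaluated at $w=Q^\top(x-c)$. Hence $\deg_ya_0\le2N$, and $\deg_ya_i\le2N+1-2i\le2N-i$ for $i\ge1$.

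Now apply \eqref{eq:laplace} in the variable $b$. The function $\phi_1-\frac12\|y\|^2$ is affine in $y$. Since $\phi_1=\min_w\phi$ and \eqref{eq:hessian} is block diagonal, the Hessian $G_1$ of $\phi_1$ is the restriction of \eqref{eq:hessian} to $E_1\oplus\dots\oplus E_g\simeq T_pX/E_0$. So the entries of $G_1^{-1}$ have degree at most $-1$ in $y$, and $(\det G_1)^{-1/2}$ has degree $-N$. By \eqref{eq:Lj}, $L_{j-i}(a_i)$ has degree at most $(2N-i)-(j-i)=2N-j$. The lemma follows from $\Gamma_j[\Psi]=(\det G_1)^{-1/2}\sum_{i\le j}L_{j-i}(a_i)$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:nopoles}
For every $K$ and $j$, the function $\Gamma_j[J_K]$ is a polynomial in $y$.
\end{lemma}

\begin{proof}
Fix $i\ge1$ and put $m=m_i$. Let $y^*$ be a point of the $i$-th wall that lies on no other wall. Let $C$ be the chamber adjacent to $y^*$ on which $1+\la\eta_i,y\ra>0$, and let $s\in C$. We show that $\Gamma_j[J_K]$ stays bounded as $y\to y^*$ in $C$. Since the pairs $(s,y^*)$ fill an open subset of a hyperplane, the factor $1+\la\eta_i,y\ra$ then cancels from the denominator. We use the coordinates of Lemma \ref{lem:leaves}(a), with $p=(b_0,\theta_0)$.

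\emph{Step 1: the amplitude.} We claim that
\begin{equation}\label{eq:amplitude}
\Theta\,J_K\,dq=R^{m-1}P(b,y,R\theta)\,db\,d\theta,
\end{equation}
where $P$ is a polynomial in its last argument, with coefficients smooth in $(b,y)$ also where $R=0$.

Identify $\Cl(V)$ with the exterior algebra of $V$. Let $\star\theta\in\Lambda^m\R^{m+1}$ be the unit tangent $m$-vector of $S^m$ at $\theta$. It is linear in $\theta$, and $\theta\wedge\star\theta$ is constant. Consider
\[
\tau=R^m\,Q(\star\theta)\wedge\bigwedge_{a=1}^{d-m}\partial_{b_a}\Phi\wedge\bigwedge_{k\notin K}\partial_{y_k}\Phi.
\]
The first two factors form the image under $I+H_y$ of the coordinate $d$-vector of $X$, while $\partial_{y_k}\Phi=J_k$. The $J_k$ are an orthonormal basis of the normal space. Hence the Hodge dual of $\tau$, multiplied by $db\,d\theta$, is $\pm\Theta J_K\,dq$ with a constant sign. If $\partial$ is any of the derivatives $\partial_{b_a},\partial_{y_k}$, then
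\[
\partial\Phi=\partial c+(\partial R)\,Q\theta+(\partial Q)(R\theta).
\]
In the expansion of $\tau$ the vector $Q\theta$ occurs at most once. When it occurs, it combines with $Q(\star\theta)$ into a factor independent of $\theta$. So every term of $\tau$ is the product of $R^m$, a polynomial in $R\theta$, and at most one coordinate of $\theta$. This proves \eqref{eq:amplitude}.

\emph{Step 2: the phase.} Put $\zeta(b,y)=Q^\top(x-c)\in\R^{m+1}$. Then
\[
\phi=\tfrac12\|x-c\|^2+\tfrac12R^2-R\la\theta,\zeta\ra.
\]
Let $y\in C$. Since $\theta_0$ is a critical point of $\phi(b_0,\cdot)$, the vector $\zeta(b_0,y)$ is a multiple of $\theta_0$. By \eqref{eq:hessian}, the Hessian of $\phi(b_0,\cdot)$ on $S^m$ is $R(b_0,s)R(b_0,y)$ times the identity. Therefore $\zeta(b_0,y)=R(b_0,s)\theta_0$, where $R(b_0,s)>0$. It follows that $\zeta\ne0$ near $(b_0,y^*)$ and that
\[
\phi_1=\tfrac12\|x-c\|^2+\tfrac12R^2-R\|\zeta\|
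\]
is smooth there. For $R>0$ we have $\phi_1=\min_\theta\phi$. So for $y\in C$ the point $b_0$ is a minimum of $\phi_1$, and the Hessian $G_1$ of $\phi_1$ at $b_0$ is the restriction of \eqref{eq:hessian} to $E_i^\perp\simeq T_pX/E_i$. As $y\to y^*$, $G_1$ tends to a positive definite limit, because $y^*$ lies on no other wall.

\emph{Step 3: integration over the sphere.} Fix $y\in C$ near $y^*$. Take $\chi=\chi'(b)\chi''(\theta)$, with the support of $\chi'$ so small that on it $R>0$, $\zeta\ne0$ and $\chi''=1$ near $\zeta/\|\zeta\|$. Up to an exponentially smaller error, we can drop $\chi''$ and integrate the right-hand side of \eqref{eq:amplitude} over the whole sphere. Since $m$ is even and positive, for $v\in\R^{m+1}$ and $r=\|v\|$ we have
\[
\int_{S^m}e^{\la\theta,v\ra}d\theta=(2\pi)^{m/2}\Big(\frac1r\frac d{dr}\Big)^{m/2}(e^r+e^{-r})=\sum_{\mu=m/2}^{m-1}c_\mu\big(r^{-\mu}e^r+(-r)^{-\mu}e^{-r}\big)
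\]
with constants $c_\mu$. Take $v=R\zeta/t$. The terms with $e^{-r}$ and their derivatives are exponentially smaller than the others. Modulo these terms,
\[
\int_{S^m}R^{m-1}P(b,y,R\theta)\,e^{R\la\theta,\zeta\ra/t}d\theta=P(b,y,t\partial_\zeta)\Big[e^{R\|\zeta\|/t}\sum_{\mu=m/2}^{m-1}c_\mu\,t^\mu R^{m-1-\mu}\|\zeta\|^{-\mu}\Big],
\]
where $\zeta$ is treated as an independent variable. No negative power of $R$ occurs. Hence the right-hand side equals $(2\pi t)^{m/2}e^{R\|\zeta\|/t}\sum_\nu t^\nu a_\nu(b,y)$, a finite sum over $\nu\ge0$, with $a_\nu$ smooth near $(b_0,y^*)$.

Applying \eqref{eq:laplace} in the variable $b$, with phase $\phi_1$, we obtain
\[
\Gamma_j[J_K]=(\det G_1)^{-1/2}\sum_{\nu\le j}L_{j-\nu}(a_\nu).
\]
The right-hand side involves only $G_1^{-1}$ and finitely many derivatives of $\phi_1$ and of the $a_\nu$ at $(b_0,y)$. It is therefore bounded as $y\to y^*$.
\end{proof}

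\subsection{Sufficiency}\label{sub:sufficiency}

For $x=\Phi(p,s)$ near $p_0$ we have $s=\beta(x)$. Let $\Gamma_j(x,y):\R_\ell\to\Cl(V)$ be the linear map $\omega\mapsto\Gamma_j[J(\omega)]$. The frame $J$ is constant on the leaves of $E_0$. By Lemmas \ref{lem:degree} and \ref{lem:nopoles}, $\Gamma_j(x,y)$ is a polynomial in $y$ of degree at most $N-j$, with coefficients smooth in $x$. In particular, $\Gamma_j=0$ for $j>N$. Let $\sigma_j(x,y)$ be the homogeneous part of degree $N-j$, and set $\sigma_{-1}=\sigma_{N+1}=0$. On $\R_\ell$-valued functions of $y$ we define
\[
(SF)(x)=\sum_{j=0}^N\big(\sigma_j(x,\partial_y)F\big)(\beta(x)).
\]

\begin{proposition}\label{pro:S}
Define $B_j$ by \eqref{eq:comm}, with $B=\I_\beta$, $\Delta=\Delta_y$ and $\Delta'=\Delta_V$. Then, near $p_0$,
\[
B_N=2^NN!\,S\qquad\text{and}\qquad\dir\,S=S\,\dir_y.
\]
\end{proposition}

\begin{proof}
Let $F$ be an $\R_\ell$-valued polynomial in $y$. The formal series $e^{t\Delta_V/2}\I_\beta(F)(x)$ is the asymptotic expansion of
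\[
(2\pi t)^{-n/2}\int e^{-\|x-x'\|^2/2t}\,\I_\beta(F)(x')\,dx',
\]
with the integrand cut off near $x$. Substitute $x'=\Phi(q,y)$, so that $dx'=\Theta\,dq\,dy$, and use a product cutoff. The integral in $q$ is expanded by \eqref{eq:Gamma}, uniformly for $y$ near $\beta(x)$. The remaining integral in $y$ is Gaussian. We obtain
\[
e^{t\Delta_V/2}\I_\beta(F)(x)=\sum_{j=0}^Nt^j\,e^{t\Delta_y/2}\big(\Gamma_j(x,\cdot)F\big)(\beta(x)).
\]
Replace $F$ by $e^{-t\Delta_y/2}F$ and use $e^{t\Delta_y/2}\,y_i\,e^{-t\Delta_y/2}=y_i+t\partial_{y_i}$. This gives
\[
\sum_{j\ge0}\frac{t^j}{2^jj!}\,(B_jF)(x)=\sum_{j=0}^Nt^j\big(\Gamma_j(x,y+t\partial_y)F\big)(\beta(x)).
\]
The coefficient of $t^N$ on the right is $(SF)(x)$. Both $B_N$ and $S$ are differential operators, so the first identity extends from polynomials to smooth functions.

For the second identity, apply $\dir$ in the variable $x$ to \eqref{eq:Gamma}, with $\Psi=J(\omega)$ and with $y$ and $\chi$ fixed. We have
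\[
t\,\dir\,e^{-\phi/t}=\big(J(q)y+q-x\big)e^{-\phi/t},\qquad t\,\dir\,e^{-\|\beta-y\|^2/2t}=J(y-\beta)\,e^{-\|\beta-y\|^2/2t},
\]
and $(Jy)J(\omega)=J(y\omega)$, where $y=\sum_iy_ie_i\in\R_\ell$. Comparing powers of $t$, with $\Gamma_{-1}=0$, gives
\[
J(y-\beta)\,\Gamma_j(\omega)+\dir\,\Gamma_{j-1}(\omega)=\Gamma_j(y\omega)+\Gamma_j\big[(q-x)J(\omega)\big].
\]
This holds for $y$ near $\beta(x)$, hence as an identity of rational functions of $y$. The function $q\mapsto(q-x)J(\omega)$ is affine on the leaves of $E_0$. By Lemma \ref{lem:degree}, the last term has degree at most $N-j$. The parts of degree $N-j+1$ therefore satisfy
\[
(Jy)\,\sigma_j(\omega)+\dir\,\sigma_{j-1}(\omega)=\sigma_j(y\omega),\qquad0\le j\le N+1.
\]
Sum over $j$, evaluate at $y=\lambda$ and multiply by $e^{\la\lambda,\beta\ra}$. The result is $\dir SF=S\dir_yF$ for $F=e^{\la\lambda,y\ra}\omega$. Since $\lambda$ and $\omega$ are arbitrary, the two differential operators coincide.
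\end{proof}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(i)} in Theorem \ref{teo:main}]
Since $\Aa$ is a $\Cl(V)$-module, $S$ and Proposition \ref{pro:S} extend to functions with values in $\R_\ell\otimes\Aa$, with $x_0$ as a parameter. A monogenic stem function $F$ is harmonic. By \eqref{eq:onharmonic}, $\Delta_M^N\I_\beta(F)=2^NN!\,SF$ for $\x$ near $p_0$. Finally, $\dM SF=S(\partial_{x_0}+\dir_y)F=0$.
\end{proof}

\subsection{Examples: partitions, quaternions, octonions, matrices}\label{sub:examples}

If $N$ is the least order for which $\beta$ has the Fueter--Sce property, then $\Delta_M^N\I_\beta$ is not the zero map on monogenic stem functions. Otherwise the property of order $N-1$ would hold, by the proof of (i)$\Rightarrow$(ii). The orders given below are the least ones.

\subsubsection{Partitions}
For $\beta_j=\|\x_{A_j}\|$ we have $\det(I+H_\xi)=\prod_j(1+\xi_j/\beta_j)^{|A_j|-1}$. So the Fueter--Sce property holds if and only if all the blocks have odd size, and the order is $(n-\ell)/2$. This recovers the theorems of Fueter and Sce and the general Fueter theorem of \cite{Trees}, and shows that their parity hypotheses are necessary.

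\subsubsection{Quaternions}

\begin{proposition}
Let $M=\hh$ and let $U$ be connected. If $\beta$ has the Fueter--Sce property and is not affine, then $\ell=1$ and $\beta=c\pm\|\x-a\|$ for some $c\in\R$ and $a\in V$.
\end{proposition}

\begin{proof}
On a non-empty open set some $H_\xi$ is non-zero. There $2\le m_1\le3-\ell$, so $\ell=1$ and the level sets are umbilical with non-zero curvature. Thus $\beta$ is locally a signed distance from a sphere, up to a constant. By Theorem \ref{teo:main}(ii), $\beta$ is polyharmonic, hence real analytic, and the formula holds on all of $U$.
\end{proof}

\subsubsection{Octonions}
Write $\x=(x',x'',x_7)\in\R^3\times\R^3\times\R$. For $a\ge1$ let
\[
\beta=\sqrt{(\|x'\|-1)^2+(\|x''\|-a)^2+x_7^2},
\]
on the set where $x',x''$ and $\beta$ are non-zero. The gradient has norm one. On its orthogonal complement the Hessian has the eigenvalues
\[
\frac1\beta,\qquad\frac{\|x'\|-1}{\beta\|x'\|},\qquad\frac{\|x''\|-a}{\beta\|x''\|},
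\]
each taken twice. So $\Delta_M^3\big(F_\emptyset(x_0,\beta)+\nabla\beta\,F_1(x_0,\beta)\big)$ is octonionic monogenic for every holomorphic $F$. Different values of $a$ give theorems that are not related by a similarity, since $a$ is the ratio of the radii of the product of spheres on which $\beta$ vanishes.

Another example comes from Cartan's isoparametric hypersurface $SU(3)/T^2\subset S^7$, which has three principal curvatures of multiplicity two. M\"obius transformations and stereographic projections preserve the multiplicities of principal curvatures \cite{CecilRyan}. Hence the signed distance from any stereographic image of this hypersurface in $\operatorname{Im}\oo$ has the Fueter--Sce property of order $3$. In the same way, every Dupin cyclide $S^{2a}\times S^{2b}$ in $\R^{2a+2b+1}$ gives a theorem of order $a+b$.

\subsubsection{Hermitian matrices}\label{ssub:matrices}
Let $V$ be the space of Hermitian $\ell\times\ell$ matrices over $\mathbb K=\R,\cc$ or $\hh$, with $\ell\ge2$ and scalar product $\operatorname{Re}\operatorname{tr}(ab)$. Let $M=\R\oplus V\subseteq\Cl(V)$. On the set of matrices with simple spectrum, let $\beta_1<\dots<\beta_\ell$ be the eigenvalues. The $J_i$ are the spectral projections, which are orthonormal. Second order perturbation theory gives
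\[
\det(I+H_\xi)=\prod_{i<j}\Big(1+\frac{\xi_i-\xi_j}{\beta_i-\beta_j}\Big)^{\dim\mathbb K}.
\]
So the eigenvalue map has the Fueter--Sce property of order $\ell(\ell-1)/2$ over $\cc$ and of order $\ell(\ell-1)$ over $\hh$. Over $\R$ it does not have the property for any order.

\section{The Fueter--Sce theorem for Dunkl monogenic functions}\label{sec:dunkl}

\subsection{Dunkl operators and the direct theorem}

Let $\RR\subset V$ be a root system of unit vectors, not necessarily crystallographic or spanning. Let $\RR_+$ be a positive subsystem and let $W$ be the group generated by the reflections $r_\alpha$, $\alpha\in\RR$, acting trivially on $x_0$. A \emph{multiplicity} is a $W$-invariant function $k:\RR\to\R$, and we put $|k|=\sum_{\alpha\in\RR_+}k(\alpha)$. The Dunkl operators \cite{Dunkl}
\[
T_\xi(k)f=\partial_\xi f+\sum_{\alpha\in\RR_+}k(\alpha)\la\alpha,\xi\ra\frac{f-f\circ r_\alpha}{\la\alpha,x\ra}\qquad(\xi\in V)
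\]
commute with each other. They preserve polynomials, and smooth functions on any $W$-invariant open set $\Omega\subseteq M$. We set
\[
D_k=\partial_{x_0}+\sum_iv_iT_{v_i}(k),\qquad\Delta_k=\partial_{x_0}^2+\sum_iT_{v_i}(k)^2,\qquad\M_k(\Omega)=C^\infty(\Omega,\Aa)\cap\ker D_k.
\]
Elements of $\M_k(\Omega)$ are annihilated by $\Delta_k$. The operator $\Delta_k$ commutes with $W$ and satisfies \cite{DX,Rosler}
\begin{equation}\label{eq:DunklLaplace}
\Delta_kf=\Delta_Mf+\sum_{\alpha\in\RR_+}k(\alpha)\Big(\frac{2\partial_\alpha f}{\la\alpha,x\ra}-\frac{f-f\circ r_\alpha}{\la\alpha,x\ra^2}\Big),\qquad[\Delta_k,\la\xi,x\ra]=2T_\xi(k).
\end{equation}

\begin{theorem}\label{teo:dunkl}
Let $k,k'$ be multiplicities, let $h=k'-k$ and let $N\in\N$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Delta_{k'}^N$ maps $\M_k(\Omega)$ into $\M_{k'}(\Omega)$ for every $W$-invariant open set $\Omega$;
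\item[(ii)] $h$ takes values in $\N$ and $|h|\le N$.
\end{itemize}
\end{theorem}

The proof relies on the next proposition. We put $\delta_h=\prod_{\alpha\in\RR_+}\la\alpha,x\ra^{h(\alpha)}$.

\begin{proposition}\label{pro:shift}
Suppose that $h=k'-k$ takes values in $\N$. The series
\[
\E(t)=e^{t\Delta_{k'}/2}e^{-t\Delta_k/2},\qquad\widetilde\E(t)=e^{t\Delta_k/2}\,\delta_h^2\,e^{-t\Delta_{k'}/2}
\]
are polynomials in $t$ of degree at most $|h|$. Their coefficients $S$ and $\widetilde S$ of $t^{|h|}$ satisfy, on $C^\infty(\Omega,\Aa)$,
\[
T_\xi(k')S=ST_\xi(k),\quad T_\xi(k)\widetilde S=\widetilde ST_\xi(k'),\quad\widetilde SS=\delta_h^2(T(k)),\quad S\widetilde S=\delta_h^2(T(k')).
\]
\end{proposition}

\begin{proof}
It suffices to work with polynomials. Indeed, off the reflecting hyperplanes each operator in the statement depends only on a finite jet of the function along a $W$-orbit, and such jets can be interpolated. By \eqref{eq:DunklLaplace}, for every polynomial $P$ on $V$,
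\begin{equation}\label{eq:conj}
e^{t\Delta_k/2}\,P\,e^{-t\Delta_k/2}=P(\x+tT(k)).
\end{equation}

When $h$ is split into summands, both series factor accordingly. To prove the degree bound we may therefore assume that $h$ is the characteristic function of one $W$-orbit $\mathcal O\subseteq\RR$. Let $W'$ be the group generated by the $r_\alpha$ with $\alpha\in\mathcal O$, and write $\delta=\delta_h$. For $\alpha\notin\mathcal O$ we have $\delta\circ r_\alpha=\delta$, because $\delta\circ r_\alpha=\pm\delta$ and $\delta$ does not vanish identically on $\alpha^\perp$. If $f$ is $W'$-invariant, \eqref{eq:DunklLaplace} gives Heckman's identity \cite{Heckman}
\[
\Delta_k(\delta f)=\delta\,\Delta_kf+2\la\nabla\delta,\nabla f\ra+f\,\Delta_k\delta=\delta\,\Delta_{k'}f.
\]
Here $\Delta_k\delta=0$, since it is $W'$-anti-invariant and has lower degree than $\delta$. Consequently the operators
\[
\Lambda f=\delta^{-1}\sum_{w\in W'}\det(w)\,f\circ w,\qquad\widetilde\Lambda f=\delta\sum_{w\in W'}f\circ w
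\]
satisfy $\Delta_{k'}\Lambda=\Lambda\Delta_k$ and $\Delta_k\widetilde\Lambda=\widetilde\Lambda\Delta_{k'}$.

Let $p_1,\dots,p_n$ be basic invariants of $W'$ on $V$. Their Jacobian is $c\,\delta$ with $c\ne0$, and $\sum_j(\deg p_j-1)=|h|$ \cite[Chapter 3]{Humphreys}. For $z,z'\in V$ write $p_j(z)-p_j(z')=\sum_iq_{ij}(z,z')(z_i-z'_i)$ with homogeneous $q_{ij}$. Expand the Bezoutian as
\[
\det\big(q_{ij}(z,z')\big)=\sum_\nu a_\nu(z)\,b_\nu(z'),\qquad\deg a_\nu+\deg b_\nu=|h|.
\]
It equals $c\,\delta(z)$ for $z'=z$. It vanishes for $z'=wz$ with $1\ne w\in W'$, because the matrix then annihilates $z-wz$. Hence
\[
\sum_\nu a_\nu\Lambda b_\nu=c,\qquad\sum_\nu a_\nu\widetilde\Lambda b_\nu=c\,\delta^2.
\]
By \eqref{eq:conj}, $c\,\E(t)=\sum_\nu a_\nu(\x+tT(k'))\,\Lambda\,b_\nu(\x+tT(k))$, which has degree at most $|h|$. The same argument applies to $\widetilde\E(t)$.

For general $h$, \eqref{eq:conj} gives
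\[
\big(\la\xi,x\ra+tT_\xi(k')\big)\E(t)=\E(t)\big(\la\xi,x\ra+tT_\xi(k)\big),\qquad\widetilde\E(t)\E(t)=\delta_h^2(\x+tT(k)),
\]
and the two analogous identities with the roles of $\E$ and $\widetilde\E$ exchanged. The four relations are their coefficients of $t^{|h|+1}$ and of $t^{2|h|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:dunkl}]
Assume (ii) and let $f\in\M_k(\Omega)$. Since $\Delta_kf=0$, formula \eqref{eq:comm} gives
\begin{equation}\label{eq:FueterS}
\Delta_{k'}^{|h|}f=2^{|h|}\,|h|!\;Sf.
\end{equation}
By Proposition \ref{pro:shift}, $D_{k'}Sf=SD_kf=0$. This proves (i) for $N=|h|$, and hence for $N\ge|h|$.

Assume (i). Let $u$ be a real $W$-invariant polynomial with $\Delta_ku=0$. Then $D_k\partial_Mu=\Delta_ku=0$, and (i) gives $\Delta_{k'}^{N+1}u=D_{k'}\Delta_{k'}^N\partial_Mu=0$. On invariant functions $\Delta_k-\partial_{x_0}^2$ and $\Delta_{k'}-\partial_{x_0}^2$ act as differential operators $\Delta$ and $\Delta'$ on $V$. Define $B_j$ from these by \eqref{eq:comm}, with $B=1$. By \eqref{eq:onharmonic} and \eqref{eq:CK}, $B_{N+1}$ annihilates the invariant polynomials. These realise all jets at points off the reflecting hyperplanes, so $B_{N+1}=0$.

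On a Weyl chamber put $\Pi=\prod_{\alpha\in\RR_+}|\la\alpha,x\ra|^{h(\alpha)}$. Then $\Delta'-\Delta=2\la\nabla\log\Pi,\nabla\ra$ and $B_{j+1}=[\Delta,B_j]+(\Delta'-\Delta)B_j$. By induction, $B_j$ has order at most $j$, and its symbol of order $j$ at the covector $\lambda$ is $2^j\,\Pi^{-1}\partial_\lambda^j\Pi$. So $\Pi$ is a polynomial of degree at most $N$ on every chamber. Its order of vanishing along $\alpha^\perp$ is $h(\alpha)$ and its degree is $|h|$, which proves (ii).
\end{proof}

\begin{remark}
Take $k'=0$. For every multiplicity $k$ with non-positive integer values, the Euclidean operator $\Delta_M^{-|k|}$ maps all smooth $k$-monogenic functions to monogenic functions. Let $W=\mathbb Z_2^n$, let $\PP$ have blocks of odd size, and choose integers $k_i\le0$ with $\sum_{i\in A_j}k_i=(1-|A_j|)/2$. For a $\PP$-slice function $f$, the expression $x_i^{-1}v_i(f-f\circ r_i)$ depends only on the block containing $i$. So the $\PP$-Dunkl-regular functions of \cite{BP} satisfy $D_kf=0$. Thus the general Fueter theorem of \cite{Trees} remains true for smooth solutions of this equation that are not $\PP$-slice.
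\end{remark}

\subsection{The inverse theorem}

\begin{theorem}\label{teo:inverse}
Let $\Omega$ be convex and $W$-invariant, and let $h=k'-k$ take values in $\N$. If $k=0$ or $k'=0$, then $\Delta_{k'}^{|h|}:\M_k(\Omega)\to\M_{k'}(\Omega)$ is surjective. If $k=0$, its kernel consists of the monogenic functions $f$ with $\delta_h^2(\partial)f=0$.
\end{theorem}

\begin{proof}
We first show that $\delta_h^2(\partial)$ maps $\M_0(\Omega)$ onto itself. By the Ehrenpreis--Malgrange theorem \cite[Theorem 7.6.13]{H2}, a linear system with constant coefficients on a convex open set has a smooth solution whenever its smooth right-hand side satisfies the algebraic compatibility conditions. Consider the system $\dM f=0$, $\delta_h^2(\partial)f=f'$. Let $a,b$ be polynomial rows with $a(\lambda_0+\underline\lambda)+b\,\delta_h^2(\underline\lambda)=0$. Divide $b$ on the right by $\lambda_0+\underline\lambda$, which is monic in $\lambda_0$. The remainder, multiplied by $\delta_h^2$, is a multiple of $\lambda_0+\underline\lambda$ independent of $\lambda_0$, so it is zero. Hence the only compatibility condition is $\dM f'=0$.

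By \eqref{eq:FueterS} it is enough to study $S$. Note that $\widetilde S$ maps $\M_{k'}(\Omega)$ into $\M_k(\Omega)$. If $k'=0$, surjectivity follows from $S\widetilde S=\delta_h^2(\partial)$.

Let $k=0$, so that $k'=h$. We claim that $\widetilde S$ is injective on $\M_h(\Omega)$. The set $\Omega$ contains a point fixed by $W$, which we translate to the origin. The operator $\widetilde S$ is homogeneous of degree $0$. The constant $\widetilde S1$ is non-zero, because $S\delta_h^2$ is a constant and $\widetilde SS\delta_h^2=\delta_h^2(\partial)\delta_h^2>0$. Suppose that $f\in\M_h(\Omega)$ and $\widetilde Sf=0$. Let $f_j$ be the term of degree $j$ in the Taylor series of $f$ at $0$, so that $\widetilde Sf_j=0$. For every real homogeneous polynomial $P$ of degree $j$ on $M$,
\[
0=P(\partial)\widetilde Sf_j=(\widetilde S1)\,P(\partial_{x_0},T(h))f_j.
\]
Dunkl's pairing is non-degenerate for $h\ge0$ \cite{DX}, so $f_j=0$. Now expand $f$ on small spheres in $h$-spherical harmonics \cite{DX}. Since $\Delta_hf=0$, each coefficient solves an Euler equation in the radius. It vanishes to infinite order at $0$, so it is zero. Thus $f=0$ near the origin. Off the reflecting hyperplanes the functions $f\circ w$, $w\in W$, solve an elliptic system with analytic coefficients, so $f$ is real analytic there. The intersection of $\Omega$ with each chamber is convex and has $0$ in its closure. Hence $f=0$, which proves the claim.

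Given $f'\in\M_h(\Omega)$, choose $f\in\M_0(\Omega)$ with $\delta_h^2(\partial)f=\widetilde Sf'$. Then $\widetilde S(Sf-f')=0$, so $Sf=f'$. The description of the kernel also follows from $\widetilde SS=\delta_h^2(\partial)$ and the claim.
\end{proof}

\subsection{Slice functions and Dunkl operators}

The two settings meet when the principal normals are constant along the level sets, that is, when the level sets are isoparametric. We describe this for the eigenvalue map of \S\ref{ssub:matrices}, with $\mathbb K=\cc$ or $\hh$.

The symmetric group acts on $\R^\ell$ and, by automorphisms, on $\R_\ell$. Call a stem function \emph{equivariant} if $F(x_0,wy)=wF(x_0,y)$ for all permutations $w$. Let $Y$ be a unit vector in the eigenspace of the Hessians associated with the unit root $\alpha$. Then $\partial_Y(J\xi)=\la\alpha,\xi\ra\la\alpha,\beta\ra^{-1}Y$. Write $\omega=\omega_0+\alpha\omega_1$, with $\omega_0,\omega_1$ in the algebra generated by $\alpha^\perp$. We obtain
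\[
Y\,\partial_YJ(\omega)=-\frac{J(\omega_1)}{\la\alpha,\beta\ra}=\frac{J\big(\alpha(\omega-r_\alpha\omega)\big)}{2\la\alpha,\beta\ra}.
\]
Summing over an orthonormal basis gives, for equivariant $F$,
\[
\dM\,\I_\beta(F)=\I_\beta(D_kF),\qquad\Delta_M\,\I_\beta(F)=\I_\beta(\Delta_kF),\qquad k=\tfrac12\dim\mathbb K,
\]
where $D_k$ and $\Delta_k$ are the Dunkl operators of the symmetric group on $\R\times\R^\ell$.

Theorem \ref{teo:inverse} holds with the Clifford module $\R_\ell\otimes\Aa$ in place of $\Aa$, and averaging over the group makes the preimage equivariant. Therefore, if $F'$ is a smooth equivariant solution of $D_kF'=0$ on a convex invariant open set, the monogenic function $\I_\beta(F')$ equals $\Delta_M^{|k|}\I_\beta(F)$ for some equivariant monogenic stem function $F$. This is the inverse Fueter--Sce theorem for functions of a Hermitian matrix.

\end{document}
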